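\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathrm{A}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Wh}{\mathrm{Wh}}
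\newcommand{\Simp}{\mathrm{Simp}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Cat}{\mathrm{Cat}_\QQ}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\trf}{\mathrm{trf}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cofib}{\mathrm{cofib}}

\title{Rational models for the fiberwise transfer in\\ negative cyclic homology and A-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naef and Stoll gave an explicit formula for the Hochschild homology transfer of an $A_\infty$-algebra that is strictly dualizable as a module. We extend their formula to perfect modules and lift it to a map of mixed complexes. We then show that this map models the fiberwise THH transfer together with its circle action. This proves the two conjectures of Naef--Stoll on negative cyclic homology, and leads to a rational model for the fiberwise A-theory transfer.

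As applications, we construct a rational model for the space of fiberwise simple structures on a fibration, and we extend the vanishing theorem of Naef--Stoll for manifold bundles to cyclic homology and to fibers with arbitrary fundamental group.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $f\colon X\to Y$ be a map of spaces with finitely dominated homotopy fibers. Restriction along $f$ is a functor between the categories of compact parametrized spectra, so every invariant of stable $\infty$-categories acquires a \emph{transfer} from $Y$ to $X$. Three such invariants are linked by natural maps
\[ \A(X)\longrightarrow \HC^-(X):=(\THH(X)_\QQ)^{hS^1}\longrightarrow \THH(X)_\QQ . \]
They are Waldhausen's A-theory, rational negative cyclic homology, and rationalized topological Hochschild homology. If $f$ is a map over a space $B$, the transfers of its fibers assemble into a map of parametrized spectra over $B$. For $Y=B$, the image of the unit under this map is the \emph{fiberwise Euler characteristic}.

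The index theorem of Dwyer--Weiss--Williams \cite{DWW} makes the A-theory version the important one for manifold bundles. Naef--Stoll \cite{I,II} found a rational model for the THH version and conjectured one for $\HC^-$. In this paper we treat both $\HC^-$ and A-theory.

\subsection{Main results}

Fix a cdga $\kk$ over $\QQ$. For an $A_\infty$-algebra $S$ over $\kk$, we denote by $\HH_\kk(S)$ its Hochschild complex, by $\HC_\kk(S)$ its Connes complex, and by $\CM_\kk(S)$ its mixed complex. The last of these encodes Hochschild homology with its circle action. Let $R$ be a dg $\kk$-algebra and $M$ a perfect $R$-module on which $S$ acts through an $A_\infty$-map $\upsilon\colon S\to\End_R(M)$. Following Keller \cite{Kel98}, one obtains a transfer $\CM_\kk(S)\to\CM_\kk(R)$ in the derived category by inverting a Morita equivalence. Our first result computes it.

Adjoin to the dg category of $R$-modules an endomorphism $\eps$ of $R$ with $d\eps=-\id_R$. A \emph{contraction} of $M$ is an endomorphism $c$ of $M$ in the enlarged category with $dc=-\id_M$. Hochschild chains of $\End_R(M)$ can be written as words $\alpha_0\eps\alpha_1\eps\cdots\alpha_n\eps$, and we let $\tr^c$ be the operation of substituting $c$ for the separator $\eps$.

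\begin{introtheorem}[see Theorem~\ref{thm:formula}]\label{A}
Let $R$ be a dg $\kk$-algebra, $S$ an $A_\infty$-algebra over $\kk$, and $M$ an $S$-$R$-bimodule that is cofibrant and perfect over $R$. Then $M$ has a contraction. For every contraction $c$, the composite
\[ \CM_\kk(S)\xrightarrow{\ \upsilon_*\ }\CM_\kk(\End_R(M))\xrightarrow{\ \tr^c\ }\CM_\kk(R) \]
is a strict map of mixed complexes that represents the transfer. It induces maps of Hochschild complexes and of Connes complexes, and these represent the transfers of Hochschild and cyclic homology.
\end{introtheorem}

The main theorem of Naef--Stoll \cite[Theorem~A]{II} is the statement about Hochschild complexes, for $R$ commutative and $M$ dualizable in the strict sense. Their derived coevaluations are the contractions in which every term involves $\eps$. Thus Theorem~\ref{A} adds the circle action and removes the dualizability hypothesis. In particular it applies directly to a relative Sullivan algebra with finite-dimensional fiber cohomology.

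The formula of \cite{II} builds on that of Bouc \cite{Bou} for ordinary algebras. Related formulas were given by Shklyarov \cite{Shk} for twisted complexes, and by Feigin--Losev--Shoikhet \cite{FLS} for complexes of vector spaces with finite-dimensional cohomology.

\subsubsection{The circle action and negative cyclic homology}

\begin{introtheorem}[see Theorem~\ref{thm:model} and Corollary~\ref{cor:conj}]\label{B}
Let $X\xrightarrow{f}Y\to B$ be maps of nilpotent spaces of finite rational type, modeled by cofibrations $\kk\to R\to S$ of Sullivan algebras. Suppose that both maps have simply connected fibers and that the fiber $F$ of $f$ is finitely dominated. Then the transfer $\CM_\kk(S)\to\CM_\kk(R)$ is an $S^1$-equivariant model for $f^*\colon\THH_B(Y)\to\THH_B(X)$. Consequently the transfer $\HC_\kk(S)\to\HC_\kk(R)$ is a model for $f^*\colon\HC^-_B(Y)\to\HC^-_B(X)$.
\end{introtheorem}

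Forgetting the circle action gives \cite[Theorem~A]{I}, and the last sentence is \cite[Conjecture~B]{I}. Together with Theorem~\ref{A} we obtain the following, which is \cite[Conjecture~C]{II}.

\begin{introcorollary}[see Corollary~\ref{cor:euler}]\label{C}
In Theorem~\ref{B}, take $Y=B$, and let $S_\infty\to S$ be a quasi-isomorphism of $A_\infty$-algebras with $S_\infty$ cofibrant and dualizable over $\kk$. Then a model for the Euler characteristic $\Sph_B\to\HC^-_B(X)$ is
\[ \tr\colon\HC_\kk(S_\infty)\longrightarrow\kk,\qquad x_0\otimes\dots\otimes x_n\longmapsto\sum_{i=0}^n\pm\tr_\kk\bigl(\mu_{n+2}(x_i,\dots,x_n,x_0,\dots,x_{i-1},-)\bigr). \]
\end{introcorollary}

The word ``model'' refers to the contravariant realization functor $\Psi$ of Braunack-Mayer \cite{Bra} from $\kk$-modules to rational parametrized spectra. Connes complexes are not bounded below, so we use $\Psi$ on all modules, and not only on the subcategory where it is an equivalence.

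\subsubsection{A-theory}

The rational A-theory of a simply connected space is known by work of Burghelea \cite{Bur} and Goodwillie \cite{Goo86}. Theorem~\ref{B} lets us determine the transfer between such spectra, in families. Put $V:=\tau_{\ge1}\mathrm K(\ZZ)_\QQ$, which is $\bigoplus_{i\ge1}\Sigma^{4i+1}\QQ$ by Borel \cite{Bor}.

\begin{introtheorem}[see Theorem~\ref{thm:A}]\label{D}
Under the hypotheses of Theorem~\ref{B}, the rationalized transfer $\A_B(Y)_\QQ\to\A_B(X)_\QQ$ is the direct sum of two maps: the connective cover of the realization of $\HC_\kk(S)\to\HC_\kk(R)$, and multiplication by $\chi(F)$ on the constant $B$-spectrum $V$.
\end{introtheorem}

\paragraph{Equivariant models.}
As in \cite{I,II}, we allow a discrete group $G$ to act on all algebraic objects, so that the spaces only need to have nilpotent $G$-coverings. Theorem~\ref{B} and Corollary~\ref{C} hold in this generality, and Theorem~\ref{A} holds for every $G$-invariant contraction. In Theorem~\ref{D} there is then one further term, given by the Borel classes of the local system $H_*(F;\ZZ)$.

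\paragraph{The proofs.}
Adjoining $\eps$ is Drinfeld's construction of the dg quotient \cite{Dri}. The idea of describing cyclic homology by such a variable is attributed to Beilinson; see Ginzburg--Schedler \cite{GS} for related uses of free products. We combine it with the X-complex of Cuntz--Quillen \cite{CQ}, whose functoriality yields all the identities that $\tr^c$ has to satisfy.

Naef--Stoll remark in \cite[§1]{I} that their theorem can be approached through categories of perfect modules when $B$ is a point. We follow this route for general $B$. We pair compact local systems with finite-dimensional ones, in the manner of Shklyarov \cite{Shk}. The resulting map is equivariant and compatible with transfers for formal reasons. Dualities between the Hochschild homologies of Koszul dual algebras are known \cite{JM,Cam}, but we need this particular map to be an equivalence. We prove that by showing that the circle action forces it to agree with the map of Jones \cite{Jon}.

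\subsection{Applications}

\subsubsection{The space of simple structures}

For a fibration $E\to B$ with finitely dominated fibers, let $\Simp_B(E)\to B$ be the space of fiberwise lifts of the A-theory Euler characteristic along the assembly map. Its THH analog was modeled in \cite[Theorem~G]{II}, for $2$-connected fibers. We model the space itself, and allow simply connected fibers.

\begin{introtheorem}[see Theorem~\ref{thm:simple}]\label{E}
In Corollary~\ref{C}, write $E=X$ and suppose that $S_\infty\to S$ is a unital $C_\infty$-map. Suppose also that the unit of $S_\infty$ is a cofibration whose cokernel $\bar S$ lies in degrees $\ge2$. Then the fiberwise rationalization of $\Simp_B(E)$ is modeled by
\[ \Lambda_\kk\Bigl(\bigoplus_{n\ge2}\bigl((s\bar S)^{\otimes n}\bigr)_{C_n}\oplus\bigoplus_{i\ge1}s^{-4i-1}\bar S\Bigr). \]
The differential is induced by that of the Connes complex plus $\tr$ on the first sum, and by that of $\bar S$ on the second.
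\end{introtheorem}

As explained in \cite[§1.2.3]{II}, passing from here to homeomorphism groups in the concordance stable range requires the involution on A-theory. We do not address the involution.

\subsubsection{Manifold bundles}

\begin{introtheorem}[see Theorem~\ref{thm:vanishing}]\label{F}
Let $E\to B$ be a bundle of compact topological manifolds, and let $S_\infty$ be a fiberwise $C_\infty$-model for it that is cofibrant and dualizable over a model $\kk$ of $B$. Then the restriction of $\tr\colon\HC_\kk(S_\infty)\to\kk$ to words of length at least two is zero in the derived category of $\kk$.
\end{introtheorem}

For the Hochschild complex, simply connected fibers, and a base of finite rational type, this is \cite[Theorem~E]{II}.

\section{Preliminaries}

\subsection{Differential graded algebra}

Our conventions are those of \cite[§§2--3]{II}. Complexes are rational and cohomologically graded, the shift $s$ lowers degrees by one, and $\otimes$ means $\otimes_\kk$ for $\kk$-modules. An $A_\infty$-algebra $A$ need not be unital, and its structure maps $\mu_n\colon(sA)^{\otimes n}\to sA$ have degree $1$. A dg algebra is unital, and has $\mu_1(sa)=-s\,da$ and $\mu_2(sa\otimes sa')=(-1)^{|a|}s(aa')$.

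A $\kk$-module is \emph{flat} if tensoring with it preserves quasi-isomorphisms. Cofibrant modules are flat. A cofibrant module over a dg algebra is \emph{perfect} if it is a retract, up to chain homotopy, of a finitely generated semifree module. A cofibrant dualizable module is perfect \cite[§2.4]{II}.

Throughout, a discrete group $G$ acts on $\kk$ and compatibly on all algebras and modules, and their structure maps and morphisms are equivariant. The terms quasi-isomorphism, flat, cofibrant, perfect, and dualizable refer to the underlying objects without the action. Derived categories are formed by inverting the equivariant maps that are quasi-isomorphisms.

\subsection{Mixed complexes}\label{sec:mixed}

A \emph{mixed complex} is a module with a square-zero operator $\mathsf B$ of degree $-1$ that anticommutes with the differential. By a \emph{cyclic pair} we mean two $\kk$-modules with chain maps $W_1\to W_0$ and $W_0\to W_1$ whose two composites vanish.

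An $A_\infty$-algebra $A$ determines a cyclic pair $W(A)$ as follows. Both graded modules are $\bigoplus_{n\ge1}(sA)^{\otimes n}$. The module $W_0(A)$ carries the Hochschild differential $b$, and $W_1(A)$ carries the bar differential $b'$. The maps are $1-t\colon W_1\to W_0$ and $\mathsf N\colon W_0\to W_1$. Here $t$ moves the last letter of a word to the front, with the Koszul sign, and $\mathsf N=1+t+\dots+t^{n-1}$ on words of length $n$. We set
\[ \HH_\kk(A):=s^{-1}W_0(A),\qquad \HC_\kk(A):=s^{-1}\mathrm{coker}(1-t),\qquad \CM_\kk(A):=s^{-1}\mathrm{cone}(1-t), \]
with $\mathsf B$ induced by $\mathsf N$; compare \cite[§2]{Kel98}. Every map of cyclic pairs $W(A)\to W(A')$ induces maps of all three.

An $A_\infty$-map $\phi$ gives such a map. To see this, view $W_0$ as spanned by cyclic words with a marked letter, and $W_1$ as spanned by cyclic words with a marked gap. The map $\phi_*$ cuts a cyclic word into consecutive blocks in all possible ways and applies $\phi$ to each block; a marked gap is required to be one of the cuts. This commutes with $\mathsf N$, which marks each gap in turn. It also commutes with $1-t$, which takes the difference of the markings of the two letters next to the marked gap, because the terms in which that gap is not cut cancel.

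Filtering by word length shows that $\phi_*$ is a quasi-isomorphism on all three complexes in each of two cases: if $\phi_1$ is a quasi-isomorphism of flat modules, and if $\phi_1$ is a chain homotopy equivalence of $\kk$-modules. The same filtration shows that the three complexes are flat if $A$ is.

Mixed complexes model complexes with an $S^1$-action \cite{Hoy}. The homotopy orbits of $\CM_\kk(A)$ are computed by the desuspended total complex of $\cdots\to W_0\to W_1\to W_0$. Since we work rationally, this is a resolution of the cokernel of $1-t$. Hence there is an equivalence
\begin{equation}\label{eq:orbits}
\CM_\kk(A)_{hS^1}\simeq\HC_\kk(A),
\end{equation}
natural in maps of cyclic pairs.

For a $C_\infty$-algebra $A$, the projection $\pr\colon\HC_\kk(A)\to A$ onto words of length one is a natural chain map \cite[§3.7]{II}. We write $\HC^+_\kk(A)$ for its kernel.

\subsection{Topological Hochschild homology}

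Spaces are regarded as $\infty$-groupoids, and rational spectra are identified with objects of the derived $\infty$-category $\mathcal D(\QQ)$. We write $\QQ[X]$ for the rational chains of $X$ and $C^*X$ for its cdga of polynomial forms. If $S^1$ acts on $U\in\mathcal D(\QQ)$, we let $z\in S^1$ act on the dual $U^\vee$ by the transpose of $z$. Then $(U^\vee)^{hS^1}\simeq(U_{hS^1})^\vee$.

Let $\Cat$ be the closed symmetric monoidal $\infty$-category of small, idempotent complete, $\QQ$-linear stable $\infty$-categories. We use the following standard facts.
\begin{enumerate}
\item[(T1)] THH is a symmetric monoidal functor from small idempotent complete stable $\infty$-categories to spectra with $S^1$-action, and it receives the Dennis trace $\mathrm K\to\THH^{hS^1}$ \cite{BGT,NS}. Reversing the cyclic bar construction identifies $\THH(\mathcal C^\op)$ with $\THH(\mathcal C)$ and inverts the action.
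\item[(T2)] For a small dg category $\mathcal A$ over $\QQ$, the mixed complex $\CM_\QQ(\mathcal A)$, formed from cyclically composable words, naturally represents $\THH(\Perf(\mathcal A))$; see \cite{Kel99} and \cite[Theorem~2.3]{Hoy}.
\item[(T3)] There is a natural $S^1$-equivariant equivalence $\THH(X)_\QQ\simeq\QQ[LX]$, where $LX$ is the free loop space; see \cite{Goo85} and \cite[§IV.3]{NS}.
\item[(T4)] The cocyclic space $[n]\mapsto X^{n+1}$ gives a natural $S^1$-equivariant map $\CM_\QQ(C^*X)\to\QQ[LX]^\vee$. It is the identity of $\QQ$ for a point, and an equivalence if $X$ is simply connected of finite rational type \cite{Jon}.
\item[(T5)] A natural transformation out of a colimit-preserving functor on spaces is uniquely determined by its value at the point, and this value can be prescribed arbitrarily.
\end{enumerate}
In (T4), either convention for the direction of rotation can be achieved by composing with loop reversal. By (T1), we have $\THH(X)_\QQ\simeq\THH(\mathcal C(X))$, where $\mathcal C(X)\in\Cat$ consists of the compact objects of $\Fun(X,\mathcal D(\QQ))$. By (T5), the unit of $\HC^-(*)$ extends to an \emph{assembly map} $\QQ[X]\to\HC^-(X)$. A subscript $B$ indicates that a functor is applied to each fiber of a space over $B$.

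\subsection{Rational models}\label{sec:models}

Whenever spaces are involved, $\kk$ is non-negatively graded. Let $\Omega_n$ be the cdga of polynomial forms on $\Delta^n$, and let $\langle\kk\rangle=\Hom(\kk,\Omega_\bullet)$ be the Sullivan realization. We fix a connected space $B$ with a map $B\to\langle\kk\rangle_{hG}$, and write $\tilde B$ for the fiber of $B\to BG$. We assume that $\kk$ \emph{models} $B$, meaning that the induced map $\kk\to C^*\tilde B$ is a quasi-isomorphism.

Let $\mathcal I$ be the following category. Its objects are the cdga maps $\sigma\colon\kk\to\Omega_n$. A morphism $\sigma\to\sigma'$ is a pair of an element $g\in G$ and a simplicial operator $\theta$ with $\theta^*\sigma=\sigma'g$. The classifying space of $\mathcal I$ is $\langle\kk\rangle_{hG}$. For a flat $\kk$-module $N$, put $N_\sigma:=N\otimes_{\kk,\sigma}\Omega_n$. The maps $g\otimes\theta^*$ make this a functor on $\mathcal I$ that takes every morphism to a quasi-isomorphism. It therefore defines a local system on $\langle\kk\rangle_{hG}$. We denote its pullback to $B$ by $\underline N$, and set
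\[ \Psi(N):=\underline N^\vee\in\Fun(B,\mathcal D(\QQ)). \]
These constructions descend to the derived category and apply equally to mixed complexes. We say that a diagram of modules \emph{models} a diagram of $B$-spectra if $\Psi$ takes the former to the rationalization of the latter.

This agrees with the usage in \cite{I,II}. Indeed, for trivial $G$ the functor $N\mapsto\underline N$ preserves colimits and takes $\kk$ to the constant local system, so its right adjoint is the functor of twisted cochains. Applying this to $\tilde B$ and passing to homotopy $G$-fixed points gives, for any $G$ and any rational $B$-spectrum $\mathcal P$,
\[ \Map(\mathcal P,\Psi(N))\simeq\Map(\underline N,\mathcal P^\vee)\simeq\Map\bigl(N,C^*(\tilde B;\mathcal P^\vee)\bigr). \]
Thus $\Psi$ is adjoint to the functor that takes a parametrized spectrum to its module of cochains. This is the adjunction that restricts to the equivalence of \cite[Theorem~4.20]{Bra} and \cite[Proposition~4.2.7]{I}. Taking $\mathcal P=\QQ_B$, we obtain for every $N$ an equivalence
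\begin{equation}\label{eq:faithful}
\Map(N,\kk)\xrightarrow{\ \simeq\ }\Map(\QQ_B,\Psi(N)).
\end{equation}

\section{The cyclic transfer of \texorpdfstring{$A_\infty$}{A-infinity}-algebras}

In this section we prove Theorem~\ref{A}. We begin by describing the cyclic pair of a dg algebra in a way that is functorial for more than algebra maps.

\subsection{Contractions}\label{sec:contractions}

Consider pairs $(Q,A)$ consisting of a dg $\kk$-algebra $Q$ and a dg subalgebra $A$ containing the unit. A map of such pairs is a multiplicative $\kk$-linear chain map that preserves the subalgebras; it need not preserve the unit.

\begin{definition}
The \emph{relative X-complex} $\mathsf X(Q,A)$ is the following cyclic pair. We put $\mathsf X_0:=Q/(A+[A,Q])$. The module $\mathsf X_1$ is the quotient of $Q\otimes Q$, with elementary tensors written $\partial x\cdot y$, by the relations
\[ \partial a\cdot y=0\quad(a\in A),\qquad \partial(xy)\cdot z=\partial x\cdot yz+(-1)^{|x|(|y|+|z|)}\,\partial y\cdot zx. \]
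The two structure maps are $\partial x\cdot y\mapsto-[x,y]$ and $x\mapsto\partial x\cdot1$.
\end{definition}

This is functorial in maps $g$ of pairs. The only point to check concerns the unit, and the relations give $\partial g(x)\cdot1=\partial(g(x)g(1))\cdot1=\partial g(x)\cdot g(1)$.

Let $D$ be a dg $\kk$-algebra and $e\in D$ an invariant idempotent cocycle of degree $0$. We denote by $D_e$ the dg algebra obtained by freely adjoining an element $\eps=e\eps e$ of degree $-1$ with $d\eps=-e$. The case $e=1$ is written $D_1$.

\begin{lemma}\label{lem:X}
Let $R=eDe$. There is an isomorphism of cyclic pairs $W(R)\cong\mathsf X(D_e,D)$. For $w=sa_1\otimes\dots\otimes sa_n$ and $y=a_1\eps a_2\cdots\eps a_n$, it sends $w\in W_0$ to $(-1)^{|y|}y\eps$ and $w\in W_1$ to $\partial\eps\cdot y$.
\end{lemma}

\begin{proof}
As a graded algebra, $D_e$ is the tensor algebra over $D$ of the bimodule $De\otimes\eps eD$. Its part with $n\ge1$ symbols $\eps$ is $De\otimes(\eps R)^{\otimes n-1}\otimes\eps eD$. Dividing by commutators with $D$ joins the outer factors to $eD\otimes_DDe=R$, so the first map is bijective.

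The module $\mathsf X_1$ is the commutator quotient of the bimodule of noncommutative differentials of $D_e$ relative to $D$. For our tensor algebra this bimodule is $D_ee\otimes\partial\eps\cdot eD_e$, and its commutator quotient is $\partial\eps\cdot eD_ee$. So the second map is bijective.

Moving $a_n$ to the front shows that the class of $\eps y$ in $\mathsf X_0$ corresponds to $tw$. Hence $-[\eps,y]=(-1)^{|y|}y\eps-\eps y$ corresponds to $(1-t)w$. The Leibniz relation expresses $(-1)^{|y|}\partial(y\eps)\cdot1$ as the sum over all ways of rotating one of the $n$ symbols $\eps$ to the front. This is $\mathsf Nw$.

It remains to compare differentials. In $\mathsf X_1$ we have $d(\partial\eps\cdot y)=-\partial\eps\cdot dy$. Here differentiating a letter gives $\mu_1$, and differentiating the symbol $\eps$ between two letters gives $\mu_2$. So the differential is $b'$. In $\mathsf X_0$ we have
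\[ d\bigl((-1)^{|y|}y\eps\bigr)=(-1)^{|y|}(dy)\eps-y. \]
The first summand corresponds to $b'w$. The second vanishes for $n=1$, since then $y\in D$. For $n\ge2$, moving $a_n$ to the front identifies it with $(\mu_2\otimes\id)(tw)$. The sum is $bw$.
\end{proof}

Now let $R$ be a dg $\kk$-algebra and $M$ a cofibrant perfect right $R$-module. We write
\[ M^\vee:=\Hom_R(M,R),\qquad D:=\End_R(M\oplus R),\qquad D':=\End_R(M), \]
and let $e,e'\in D$ be the projections onto $R$ and $M$. Thus $eDe=R$, $e'De'=D'$, $e'De=M$, and $eDe'=M^\vee$.

\begin{definition}
A \emph{contraction} of $M$ is an element $c\in e'D_ee'$ of degree $-1$ with $dc=-e'$. It is a finite sum
\begin{equation}\label{eq:c}
c=h+\sum m\,\eps r_1\eps\cdots\eps r_p\,\eps\,\varphi
\end{equation}
with $h\in D'$, $m\in M$, $r_i\in R$, $\varphi\in M^\vee$, and $p\ge0$.
\end{definition}

\begin{lemma}\label{lem:exists}
The module $M$ has a contraction. If $G$ is finite, it has a $G$-invariant one.
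\end{lemma}

\begin{proof}
For a right $R$-module $N$, consider
\[ K(N):=\Hom_R(M,N)\oplus\bigoplus_{p\ge0}N\otimes(\eps R)^{\otimes p}\otimes\eps M^\vee \]
with the differential determined by $d\eps=-1$. This is a dg functor of $N$, so it preserves shifts, cones, and homotopy retracts. Left multiplication by $-\eps$ contracts $K(R)$. Since $M$ is perfect, it follows that $K(M)=e'D_ee'$ is acyclic. Hence the cocycle $-e'$ is a boundary. For finite $G$, we average over the group.
\end{proof}

The corner inclusions of $D'$ and $R$ into $D$ induce maps $i_*\colon W(D')\to W(D)$ and $j_*\colon W(R)\to W(D)$. Under Lemma~\ref{lem:X}, they come from the maps of pairs
\[ i\colon(D'_1,D')\to(D_1,D),\quad\eps\mapsto e'\eps e',\qquad\qquad j\colon(D_e,D)\to(D_1,D),\quad\eps\mapsto e\eps e. \]
A contraction $c$ satisfies $d(c+\eps)=-e'-e=-1$ in $D_e$. It therefore defines a third map, which is the identity on $D$:
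\[ r\colon(D_1,D)\to(D_e,D),\qquad\eps\mapsto c+\eps. \]

\begin{lemma}\label{lem:morita}
We have $rj=\id$. The map $j_*$ is a quasi-isomorphism on $\HH_\kk$, $\CM_\kk$, and $\HC_\kk$.
\end{lemma}

\begin{proof}
The first claim holds because $e(c+\eps)e=\eps$. For the second we may forget the action of $G$ and choose any contraction. The element $z:=jr(\eps)-\eps$ of $D_1$ is a cocycle, so $z=d(-\eps z)$. Define a map $H\colon D_1\to D_1$ of degree $-1$ by
\[ H(D)=0,\qquad H(\eps)=-\eps z,\qquad H(xy)=H(x)\,y+(-1)^{|x|}jr(x)\,H(y). \]
Both $dH+Hd$ and $jr-\id$ are derivations twisted by $jr$ on the left. They agree on $D$ and on $\eps$, so they are equal. Since $H$ is a map of graded $D$-bimodules that vanishes on $D$, it descends to $\mathsf X_0$. Thus $j_*$ is a homotopy equivalence on $W_0$.

The bar complex $W_1$ of a unital algebra is contractible. So $j_*$ is a quasi-isomorphism on $\CM_\kk$, and then on $\HC_\kk$ by \eqref{eq:orbits}.
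\end{proof}

\subsection{Definition and naturality}

Let $S$ be an $A_\infty$-algebra over $\kk$. An \emph{$S$-$R$-bimodule} is a right $R$-module $M$ with the structure of a left $A_\infty$-module over $S$ whose structure maps are $R$-linear. This amounts to an $A_\infty$-map
\[ \upsilon\colon S\to\End_R(M),\qquad\upsilon_n(x_1,\dots,x_n)=s\,\mu^M_n(x_1,\dots,x_n,-); \]
see \cite[§3.3]{II}. A map of bimodules is a map of $A_\infty$-modules with $R$-linear components. All our bimodules are cofibrant and perfect over $R$. For a dg algebra $S$, the next definition is that of Keller \cite[§2.4]{Kel98}.

\begin{definition}\label{def:transfer}
The \emph{transfer} $\trf_M$ is the morphism in the derived category of mixed complexes given by
\[ \CM_\kk(S)\xrightarrow{\ i_*\upsilon_*\ }\CM_\kk(D)\xleftarrow[\simeq]{\ j_*\ }\CM_\kk(R). \]
The transfers on $\HH_\kk$ and $\HC_\kk$ are defined by the same zig-zag.
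\end{definition}

\begin{remark}
In \cite[§4.1]{II}, the Hochschild transfer is defined by a zig-zag built from coevaluation and evaluation. The two definitions agree whenever both apply. That zig-zag factors through $\upsilon_*$, so we may take $S=D'$. The zig-zags for the $D'$-module $M$ and for the $R$-module $R$ both map termwise into the one for the $D$-module $M\oplus R$. The one for $R$ represents the identity. Hence the one for $D$ represents $j_*^{-1}$, and the one for $D'$ represents $j_*^{-1}i_*$.
\end{remark}

The following extends the naturality statement of \cite[§4.1]{II} to mixed complexes. It needs no unitality assumptions.

\begin{proposition}\label{prop:natural}
Let $\phi\colon S\to S'$ be an $A_\infty$-map, $M$ an $S$-$R$-bimodule, and $M'$ an $S'$-$R$-bimodule. If there is a quasi-isomorphism of bimodules $g\colon M\to\phi^*M'$, then $\trf_M=\trf_{M'}\circ\phi_*$.
\end{proposition}

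\begin{proof}
By definition $\trf_{M'}\circ\phi_*=\trf_{\phi^*M'}$, so we may assume that $\phi=\id$. Let $N$ be the cone of the bimodule map $(\id,-g)\colon M\to M\oplus M'$. It contains $M$ and $M'$ as strict sub-bimodules. Both inclusions split as maps of graded $R$-modules, and both quotients are contractible $R$-modules. It suffices to deduce $\trf_M=\trf_N$ from these properties.

Let $T\subseteq\End_R(N\oplus R)$ be the subalgebra of endomorphisms that preserve $M\oplus R$. The action of $S$ and the corner inclusion of $R$ take values in $T$. The resulting cospan $S\to T\leftarrow R$ maps to the cospan defining $\trf_N$ by inclusion, and to the one defining $\trf_M$ by restriction.

After forgetting $G$, we have $N\cong M\oplus C$ with $C$ a contractible $R$-module. So restriction $T\to\End_R(M\oplus R)$ is a split surjection of $\kk$-modules with contractible kernel $\Hom_R(C,N\oplus R)$. It therefore induces a quasi-isomorphism on $\CM_\kk$. By Lemma~\ref{lem:morita}, so does $R\to T$. Hence both transfers equal the zig-zag through $\CM_\kk(T)$.
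\end{proof}

Suppose that $R$ is commutative and that $S$ is an $A_\infty$-algebra over $R$. Then $sS$ is a bimodule with structure maps $\mu_{n+1}$. We make $S$ itself a bimodule through the isomorphism of dg algebras $\End_R(sS)\cong\End_R(S)$. For a dg algebra this is the usual action. An $A_\infty$-map $\phi\colon S\to S'$ over $R$ gives a bimodule map $S\to\phi^*S'$ with components $\phi_{n+1}$ \cite[§3.3]{II}. So if $\phi$ is a quasi-isomorphism between algebras that are cofibrant and perfect over $R$, then
\begin{equation}\label{eq:invariance}
\trf_S=\trf_{S'}\circ\phi_*.
\end{equation}

\subsection{An explicit formula}

\begin{definition}
Let $c$ be a $G$-invariant contraction of $M$. Sending $\eps$ to $c$ defines a map of pairs $(D'_1,D')\to(D_e,D)$. The \emph{generalized trace} is the induced map of cyclic pairs
\[ \tr^c\colon W(\End_R(M))\cong\mathsf X(D'_1,D')\longrightarrow\mathsf X(D_e,D)\cong W(R). \]
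\end{definition}

\begin{theorem}\label{thm:formula}
Let $R$ be a dg $\kk$-algebra, $S$ an $A_\infty$-algebra over $\kk$, and $M$ an $S$-$R$-bimodule that is cofibrant and perfect over $R$. Let $c$ be a $G$-invariant contraction of $M$. Then the map of cyclic pairs $\tr^c\circ\upsilon_*\colon W(S)\to W(R)$ represents $\trf_M$ on each of $\CM_\kk$, $\HH_\kk$, and $\HC_\kk$.
\end{theorem}

\begin{proof}
The map $r$ is equivariant because $c$ is invariant. By Lemma~\ref{lem:morita}, $r_*$ is inverse to $j_*$ in the derived category. Thus $\trf_M=r_*i_*\upsilon_*$. Finally $ri(\eps)=e'(c+\eps)e'=c$, so $r_*i_*=\tr^c$.
\end{proof}

\begin{observation}
On the two terms of the cyclic pair, $\tr^c$ is given by
\[ \alpha_0\eps\alpha_1\eps\cdots\alpha_n\eps\longmapsto\alpha_0c\,\alpha_1c\cdots\alpha_nc,\qquad\partial\eps\cdot\alpha_0\eps\cdots\eps\alpha_n\longmapsto\partial c\cdot\alpha_0c\cdots c\,\alpha_n. \]
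To read off the result, expand each $c$ as in \eqref{eq:c} and discard the term that contains no $\eps$. The letters of the remaining words are the elements $r_i$ and the elements $\varphi\,\alpha_kh\alpha_{k+1}\cdots h\alpha_l\,m$ of $R$, with indices read cyclically.

The complex $K(M)$ is the cone of the map from the bar construction $\mathrm B(M,R,M^\vee)$ to $\End_R(M)$. Hence a contraction with $h=0$ is the same as a cocycle of this bar construction that lifts $\id_M$. For $R$ commutative and $M$ dualizable, this is a derived coevaluation in the sense of \cite[§4.2]{II}, and the first formula above is then the generalized trace defined there.
\end{observation}

\begin{corollary}\label{cor:trace}
Let $S$ be an $A_\infty$-algebra that is cofibrant and dualizable over $\kk$. Then $\pr\circ\trf_S\colon\HC_\kk(S)\to\HC_\kk(\kk)\to\kk$ is represented by
\[ \tr\colon s^{-1}(x_0\otimes\dots\otimes x_n)\longmapsto-\sum_{i=0}^n(-1)^{\nu_i}\,\tr_\kk\bigl(\mu_{n+2}(x_i,\dots,x_n,x_0,\dots,x_{i-1},-)\bigr). \]
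Here $\nu_i=(|x_0|+\dots+|x_{i-1}|)(|x_i|+\dots+|x_n|)$, and the traces are taken on $sS$.
\end{corollary}

\begin{proof}
Write the coevaluation of $S$ as $\sum_km_k\otimes\varphi_k$. This element is an invariant cocycle, so $c=\sum_k(-1)^{|m_k|}m_k\eps\varphi_k$ is an invariant contraction. Each of its terms contains exactly one $\eps$. Hence $\tr^c$ preserves word length, and on words of length one it is the trace $\End_\kk(S)\to\kk$. The component of $\upsilon_*$ from length $n+1$ to length one is $\upsilon_{n+1}\circ\mathsf N$. The claim follows from Theorem~\ref{thm:formula}, since the isomorphism $\End_\kk(sS)\cong\End_\kk(S)$ changes the sign of the trace.
\end{proof}

\section{Rational models for the fiberwise transfers}

We first compare the THH transfer with restriction of scalars between cochain algebras. We then express restriction of scalars in terms of $\kk$-modules, and finally pass to A-theory.

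\subsection{An equivariant duality}

For $\mathcal C\in\Cat$, let $\mathcal C^\dagger$ be the category of exact functors $\mathcal C^\op\to\Perf(\QQ)$. It is the internal hom from $\mathcal C^\op$ to the unit. By (T1), evaluation induces an equivariant pairing $\THH(\mathcal C^\op)\otimes\THH(\mathcal C^\dagger)\to\QQ$. With our convention for the action on duals, its adjoint is a natural transformation
\begin{equation}\label{eq:pairing}
\THH(\mathcal C)\longrightarrow\THH(\mathcal C^\dagger)^\vee
\end{equation}
of functors from $\Cat$ to $\Fun(BS^1,\mathcal D(\QQ))$.

The category $\mathcal C(X)$ is generated by the objects $x_!\QQ$, which corepresent the stalks. Hence $\mathcal C(X)^\dagger\simeq\Fun(X,\Perf(\QQ))$, and $(f_!)^\dagger$ is pullback along $f$. The constant local system has endomorphism algebra $C^*X$. This gives a natural fully faithful functor
\begin{equation}\label{eq:unipotent}
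\Perf(C^*X)\longrightarrow\Fun(X,\Perf(\QQ)),
\end{equation}
under which extension of scalars corresponds to pullback. It is an equivalence when $X$ is simply connected, because the Postnikov filtration of an object of the target is then finite with constant layers. Combining \eqref{eq:pairing}, \eqref{eq:unipotent}, and (T2), we obtain a natural equivariant map
\[ P_X\colon\THH(X)_\QQ\longrightarrow\CM_\QQ(C^*X)^\vee. \]

\begin{proposition}\label{prop:perfect}
The map $P_X$ is an equivalence if $X$ is simply connected and of finite rational type.
\end{proposition}

\begin{proof}
Identify the source with $\QQ[LX]$ by (T3). Let $J_X\colon\QQ[LX]\to\CM_\QQ(C^*X)^\vee$ be adjoint to the map of (T4). For $X$ as in the statement, $LX$ has finite rational type, so $J_X$ is an equivalence. It is thus enough to show that the natural transformation $P-J$, defined on all spaces, is null after forgetting the circle action.

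The functor $L=\Map(S^1,-)$ is corepresentable. By the Yoneda lemma, it suffices to show that the class
\[ \gamma:=(P-J)_{S^1}[\id_{S^1}]\in H^0\bigl(\HH_\QQ(C^*S^1)\bigr)^\vee \]
vanishes. We have $C^*S^1\simeq\Lambda(x)$ with $|x|=1$. The normalized Hochschild complex of $\Lambda(x)$ has zero differential and the basis
\[ u_n=1\otimes(sx)^{\otimes n},\qquad v_n=x\otimes(sx)^{\otimes n}\qquad(n\ge0), \]
with $u_n$ of degree $0$ and $v_n$ of degree $1$. Connes' operator is given by $\mathsf Bv_n=\pm(n+1)u_{n+1}$.

A second circle acts by rotating the space $X=S^1$. Let $\rho$ be the resulting operator of degree $-1$ on the Hochschild homology of $C^*S^1$. This circle acts by automorphisms of the algebra, so it preserves the skeleta of the cyclic bar construction. Therefore $\rho v_n$ is a linear combination of $u_0,\dots,u_n$.

The map $(P-J)_{S^1}$ is equivariant for loop rotation by construction, and for the second circle by naturality. The orbits of $\id_{S^1}\in LS^1$ under the two circles agree up to orientation. Hence $\gamma\circ\mathsf B=\pm\gamma\circ\rho$, that is,
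\[ (n+1)\,\gamma(u_{n+1})=\pm\gamma(\rho v_n). \]
Both $P$ and $J$ are the identity of $\QQ$ for a point, so naturality along $S^1\to*$ gives $\gamma(u_0)=0$. By induction, $\gamma(u_n)=0$ for all $n$.
\end{proof}

\begin{proposition}\label{prop:restriction}
Let $f\colon X\to Y$ be a map over $B$ with finitely dominated fibers, and suppose that the spaces $Y_b$ are simply connected. Then restriction of scalars defines a family of functors $\mathrm{res}\colon\Perf(C^*X_b)\to\Perf(C^*Y_b)$. There is a homotopy
\[ P_{X_b}\circ f_b^*\simeq\THH(\mathrm{res})^\vee\circ P_{Y_b} \]
of maps in $\Fun(B\times BS^1,\mathcal D(\QQ))$.
\end{proposition}

\begin{proof}
The transfer is obtained by applying THH to the family of functors $f_b^*\colon\mathcal C(Y_b)\to\mathcal C(X_b)$. By naturality, \eqref{eq:pairing} intertwines it with $\THH((f_b^*)^\dagger)^\vee$. The construction $(-)^\dagger$ also acts on natural transformations, so it takes the family of adjunctions $(f_b)_!\dashv f_b^*$ to a family of adjunctions. Thus $(f_b^*)^\dagger$ is right adjoint to the pullback functor
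\[ \Fun(Y_b,\Perf(\QQ))\longrightarrow\Fun(X_b,\Perf(\QQ)). \]
The source is $\Perf(C^*Y_b)$, and the functor is extension of scalars followed by the fully faithful functor \eqref{eq:unipotent}. So the restriction of $(f_b^*)^\dagger$ to $\Perf(C^*X_b)$ is a family of right adjoints to extension of scalars. By uniqueness of adjoints, it is $\mathrm{res}$.
\end{proof}

\subsection{The THH and negative cyclic transfers}

Our argument uses only the following property of Sullivan models.

\begin{definition}
Let $f\colon X\to Y$ be a map over $B$. A \emph{fiberwise model} of $f$ consists of:
\begin{itemize}
\item a map $\phi\colon R\to S$ of flat commutative dg $\kk$-algebras such that $S$ is cofibrant and perfect over $R$;
\item an equivalence between $\underline R\to\underline S$ and $b\mapsto(C^*Y_b\to C^*X_b)$, as functors from $B$ to the $\infty$-category of maps of cdgas.
\end{itemize}
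When $Y=B$, we always take $R=\kk$.
\end{definition}

By the \emph{Sullivan situation} we mean the hypotheses of \cite[§5.2]{II}, which are as follows. The maps $X\to Y\to B$ are maps of fiberwise nilpotent spaces over $BG$. They are modeled by cofibrations $\kk\to R\to S$ of equivariant cofibrant cdgas that are homologically connected and of finite homotopical type. Both maps have simply connected fibers, and the fiber $F$ of $f$ is finitely dominated.

\begin{lemma}\label{lem:sullivan}
In the Sullivan situation, $R\to S$ is a fiberwise model of $f$. The spaces $X_b$ and $Y_b$ are simply connected and of finite rational type.
\end{lemma}

\begin{proof}
The maps $\langle S\rangle\to\langle R\rangle\to\langle\kk\rangle$ are Kan fibrations, and they form an equivariant rationalization of the $G$-coverings $\tilde X\to\tilde Y\to\tilde B$. For $\sigma\in\mathcal I$, let $X_\sigma$ be the pullback of $\langle S\rangle$ along $\sigma\colon\Delta^n\to\langle\kk\rangle$. The canonical maps from $S$ and $\Omega_n$ give a map $S_\sigma\to C^*X_\sigma$, strictly natural in $\sigma$ and in $S$. It is a quasi-isomorphism by the Eilenberg--Moore theorem for fibrations with nilpotent action on the cohomology of the fiber \cite[Theorem~20.3]{Hal}.

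Rationalization of nilpotent spaces preserves connected fibers \cite[Ch.~II, §4]{BK}. So the map from $X$ to the pullback of $\langle S\rangle_{hG}$ to $B$ is a rational equivalence on each fiber. The same holds for $R$ and $Y$, which gives the required equivalence.

The $R$-module $S$ is cofibrant. By the same theorem, its minimal model is generated by $H^*(F;\QQ)$, so it is perfect. The last assertion follows from the long exact sequences of homotopy groups.
\end{proof}

\begin{remark}\label{rem:general}
Every map $E\to B$ with connected finitely dominated fiber has a fiberwise model, for a suitable choice of $G$ and $\kk$. Take $G=\pi_1B$ and $\kk=C^*\tilde B$, and let $\kk\to S$ be the cofibration in a functorial factorization of $C^*\tilde B\to C^*\tilde E$. Then \cite[Theorem~20.3]{Hal} applies, because $\tilde B$ is simply connected and the fiber has finite-dimensional cohomology.
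\end{remark}

\begin{theorem}\label{thm:model}
Let $f\colon X\to Y$ be a map over $B$ with finitely dominated fibers, and suppose that the spaces $Y_b$ are simply connected. Let $\phi\colon R\to S$ be a fiberwise model of $f$. Then there is a commutative square of $B$-spectra with $S^1$-action
\[
\begin{tikzcd}[column sep=large]
\THH_B(Y)_\QQ \ar[r,"f^*"]\ar[d,"P"'] & \THH_B(X)_\QQ\ar[d,"P"]\\
\Psi(\CM_\kk(R))\ar[r,"\Psi(\trf_S)"] & \Psi(\CM_\kk(S)).
\end{tikzcd}
\]
Its vertical maps are equivalences if the spaces $X_b$ and $Y_b$ are simply connected and of finite rational type.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:perfect} and~\ref{prop:restriction}, it suffices to identify the map of local systems $\underline{\trf_S}$ with $\THH(\mathrm{res})$. We do this with strict diagrams indexed by $\mathcal I$.

For a flat dg $\kk$-algebra $A$, consider the map of mixed complexes
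\begin{equation}\label{eq:basechange}
\CM_\QQ(A_\sigma)\longrightarrow\CM_{\Omega_n}(A_\sigma)=\CM_\kk(A)_\sigma.
\end{equation}
It is natural in $\sigma$ and in possibly non-unital maps of $A$, and it is an isomorphism if $n=0$. Both sides take all morphisms of $\mathcal I$ to quasi-isomorphisms, and every object maps to one with $n=0$. So \eqref{eq:basechange} is always a quasi-isomorphism. In particular, it identifies $\underline{\CM_\kk(S)}$ with $b\mapsto\CM_\QQ(C^*X_b)$, and likewise for $R$. This defines the vertical maps of the square.

The algebra $D=\End_R(S\oplus R)$ is flat over $\kk$. Indeed, since $S$ is perfect, $D$ is a homotopy retract of a $\kk$-module built from $R$ by finitely many shifts and cones. Hence $\underline{\trf_S}$ is represented by the diagram
\begin{equation}\label{eq:zigzag}
\CM_\QQ(S_\sigma)\longrightarrow\CM_\QQ(D_\sigma)\xleftarrow{\ \simeq\ }\CM_\QQ(R_\sigma).
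\end{equation}

Let $\mathcal A_\sigma$ be the dg category with two objects whose four morphism complexes are the corners of $D_\sigma$. The base change map $D_\sigma\to\End_{R_\sigma}(S_\sigma\oplus R_\sigma)$ is a quasi-isomorphism, since the analogous map is an isomorphism for finitely generated semifree modules. So $\mathcal A_\sigma$ is quasi-equivalent to the full dg category on the perfect $R_\sigma$-modules $S_\sigma$ and $R_\sigma$. We have dg functors $S_\sigma\to\mathcal A_\sigma\leftarrow R_\sigma$, strictly natural in $\sigma$, and the second is a Morita equivalence. They define a family of functors
\[ q_\sigma\colon\Perf(S_\sigma)\longrightarrow\Perf(\mathcal A_\sigma)\simeq\Perf(R_\sigma). \]
Both maps in \eqref{eq:zigzag} factor through the inclusion $\CM_\QQ(\mathcal A_\sigma)\to\CM_\QQ(D_\sigma)$. By (T2), the zig-zag \eqref{eq:zigzag} therefore represents $\THH(q_\sigma)$, naturally in $\sigma$.

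For each $\sigma$, the functor $q_\sigma$ is given by the $S_\sigma$-$R_\sigma$-bimodule $S_\sigma$, so it is restriction of scalars. It remains to make this identification in families. The map $\phi$ is a closed morphism from the object $R_\sigma$ to the object $S_\sigma$ of $\mathcal A_\sigma$. It defines a natural transformation from the dg functor $R_\sigma\to\mathcal A_\sigma$ to the composite $R_\sigma\to S_\sigma\to\mathcal A_\sigma$, and this transformation is strictly compatible with all morphisms of $\mathcal I$. We obtain a family of transformations $\id\to q_\sigma\circ(-\otimes_{R_\sigma}S_\sigma)$, each of which is the unit of the adjunction between extension and restriction of scalars. Thus $q$ is right adjoint to extension of scalars as a family. Hence $q\simeq\mathrm{res}$ over $B$.
\end{proof}

\begin{corollary}\label{cor:conj}
In the Sullivan situation, $\trf_S\colon\CM_\kk(S)\to\CM_\kk(R)$ models the $S^1$-equivariant fiberwise THH transfer, and $\trf_S\colon\HC_\kk(S)\to\HC_\kk(R)$ models $f^*\colon\HC^-_B(Y)\to\HC^-_B(X)$.
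\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lem:sullivan} and Theorem~\ref{thm:model}. For the second, take homotopy fixed points and use \eqref{eq:orbits}.
\end{proof}

By \eqref{eq:invariance}, one may replace $S$ here by an $A_\infty$-algebra $S_\infty$ over $R$ that is cofibrant and perfect and comes with a quasi-isomorphism $S_\infty\to S$. Given an invariant contraction, Theorem~\ref{thm:formula} then makes both models explicit.

We also write $P\colon\HC^-_B(X)\to\Psi(\HC_\kk(S))$ for the map induced on homotopy fixed points.

\begin{lemma}\label{lem:assembly}
Let $S$ be a fiberwise model of a map $E\to B$ with finitely dominated fibers. Then the composite of the assembly map $\QQ_B[E]\to\HC^-_B(E)$ with $P$ is
\[ \QQ_B[E]\simeq\Psi(S)\xrightarrow{\ \Psi(\pr)\ }\Psi(\HC_\kk(S)). \]
\end{lemma}

\begin{proof}
On Connes complexes of commutative algebras, \eqref{eq:basechange} commutes with $\pr$. So both maps arise by applying a natural transformation $\QQ[X]\to\HC_\QQ(C^*X)^\vee$ to each fiber. For a point, both transformations give the functional that takes the value $1$ on the unit. They agree by (T5).
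\end{proof}

\begin{corollary}\label{cor:euler}
Let $S$ be a fiberwise model of a map $E\to B$ with finitely dominated fibers. Let $S_\infty\to S$ be a quasi-isomorphism of $A_\infty$-algebras with $S_\infty$ cofibrant and dualizable over $\kk$. Then the composite
\[ \QQ_B\xrightarrow{\ \chi\ }\HC^-_B(E)\xrightarrow{\ P\ }\Psi(\HC_\kk(S))\simeq\Psi(\HC_\kk(S_\infty)) \]
is $\Psi(\tr)$. In the Sullivan situation $P$ is an equivalence, so $\tr$ models $\chi$.
\end{corollary}

\begin{proof}
The Euler characteristic is the unit $\QQ_B\to\HC^-_B(B)$ followed by the transfer. By Lemma~\ref{lem:assembly} for the identity of $B$, the unit is modeled by $\pr\colon\HC_\kk(\kk)\to\kk$. Now apply Theorem~\ref{thm:model}, equation \eqref{eq:invariance}, and Corollary~\ref{cor:trace}.
\end{proof}

\subsection{The A-theory transfer}

Linearization gives $\A(*)_\QQ\simeq\mathrm K(\ZZ)_\QQ\simeq\QQ\oplus V$. We use Goodwillie's theorem \cite{Goo86} in the following form: for a simply connected space $X$, the Dennis trace induces an equivalence from the fiber of $\A(X)_\QQ\to\A(*)_\QQ$ to the fiber of $\HC^-(X)\to\HC^-(*)$.

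\begin{lemma}\label{lem:split}
For simply connected $X$, the trace and the map $\A(X)\to\A(*)\to V$ induce a natural equivalence $\A(X)_\QQ\simeq\tau_{\ge0}\HC^-(X)\oplus V$. It takes the assembly map $\QQ[X]\otimes(\QQ\oplus V)\to\A(X)_\QQ$ to the direct sum of the assembly map $\QQ[X]\to\tau_{\ge0}\HC^-(X)$ and the projection $\QQ[X]\otimes V\to V$.
\end{lemma}

\begin{proof}
By Goodwillie's theorem, the fiber of $\A(X)_\QQ\to\HC^-(X)\oplus V$ is the same as for a point. The homotopy of $\HC^-(*)$ is $\QQ$ in degrees $0,-2,-4,\dots$, so this fiber is concentrated in degrees $\le-3$. As $\A(X)$ is connective, the first claim follows.

The transformation $\QQ[X]\otimes(\QQ\oplus V)\to\HC^-(X)\oplus V$ is defined for all spaces, and for a point it is the sum of the unit and $\id_V$. The second claim follows by (T5).
\end{proof}

Let $f\colon X\to Y$ be a map over $B$ with finitely dominated fiber $F$, and suppose that the spaces $Y_b$ are simply connected. Then $Y$ and $B$ have the same fundamental groupoid, so the groups $H_k(F;\ZZ)$ form local systems $\mathcal H_k$ on $B$. Their alternating sum is a class $[\mathcal H]\colon\Sph_B\to\mathrm K(\ZZ)_B$. Its rational components are the integer $\chi(F)$ and a map $\beta\colon\QQ_B\to V_B$. The map $\beta$ amounts to the \emph{Borel classes} of $\sum_k(-1)^k\mathcal H_k$, which lie in $H^{4i+1}(B;\QQ)$ for $i\ge1$.

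\begin{theorem}\label{thm:A}
In the Sullivan situation, there are equivalences
\[ \A_B(Y)_\QQ\simeq\tau_{\ge0}\Psi(\HC_\kk(R))\oplus V_B,\qquad\A_B(X)_\QQ\simeq\tau_{\ge0}\Psi(\HC_\kk(S))\oplus V_B \]
under which the fiberwise A-theory transfer is
\[ \begin{pmatrix}\tau_{\ge0}\Psi(\trf_S)&0\\ \beta\circ\mathrm{rk}&\chi(F)\end{pmatrix}. \]
Here $\mathrm{rk}\colon\tau_{\ge0}\Psi(\HC_\kk(R))\to\tau_{\ge0}\Psi(\HC_\kk(\kk))\simeq\QQ_B$ is induced by the unit of $R$. If $G$ is finite, then $\beta=0$.
\end{theorem}

\begin{proof}
The equivalences come from Lemma~\ref{lem:split} and Corollary~\ref{cor:conj}. The Dennis trace is natural in exact functors, so Corollary~\ref{cor:conj} also gives the first row.

For the second row, we compute the composite $\A_B(Y)\to\A_B(X)\to\mathrm K(\ZZ)_B$. By the projection formula, it is induced by the family of exact functors
\[ \mathcal P\longmapsto\operatorname*{colim}_{X_b}\,(f^*\mathcal P\otimes\ZZ)\simeq\operatorname*{colim}_{Y_b}\,(\mathcal P\otimes f_!\ZZ)\in\Perf(\ZZ). \]
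The local system $f_!\ZZ$ on $Y$ has a finite Postnikov filtration whose layers are the pullbacks of the systems $\Sigma^k\mathcal H_k$. This filters the whole family of functors. By Waldhausen's additivity theorem \cite{Wal}, the composite is therefore the linearization $\A_B(Y)\to\mathrm K(\ZZ)_B$ followed by multiplication by $[\mathcal H]$.

Rationally, the linearization is $\mathrm{rk}\oplus\id_V$. The product $V\otimes V\to\mathrm K(\ZZ)_\QQ$ is null, since its source has homotopy only in degrees congruent to $2$ modulo $4$. So multiplication by $[\mathcal H]$ sends $(a,v)$ to $(\chi(F)a,\ \beta a+\chi(F)v)$. This gives the second row.

Finally, $\tilde X$ and $\tilde Y$ are nilpotent, so $\pi_1\tilde B=\pi_1\tilde Y$ acts nilpotently on $H_*(F;\ZZ)$ \cite[Ch.~II, §§4--5]{BK}. By additivity, $[\mathcal H]$ becomes constant on $\tilde B$, and hence $\beta$ vanishes there. If $G$ is finite, then $H^*(B;\QQ)\to H^*(\tilde B;\QQ)$ is injective, so $\beta=0$.
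\end{proof}

\section{Applications}

\subsection{The space of simple structures}

Let $E\to B$ have finitely dominated fiber $F$, and let $\Wh_B(E)$ be the cofiber of the assembly map $\Sph_B[E]\otimes\A(*)\to\A_B(E)$. The Euler characteristic gives a section $\bar\chi$ of $\Omega^\infty_B\Wh_B(E)$. The space $\Simp_B(E)$ is the pullback of $\bar\chi$ and the zero section.

Let $S_\infty$ be a unital $C_\infty$-algebra, and put $\bar S:=S_\infty/\kk$. The words that contain the unit span a subcomplex of $\HC_\kk(S_\infty)$. The image of $\HC^+_\kk(S_\infty)$ in the quotient by this subcomplex is
\[ Z:=s^{-1}\bigoplus_{n\ge2}\bigl((s\bar S)^{\otimes n}\bigr)_{C_n}. \]
The operations $\mu_m$ with $m\ge3$ vanish when one of their inputs is the unit. So for dualizable $S_\infty$, the map $\tr$ induces a map $Z\to\kk$.

\begin{theorem}\label{thm:simple}
Consider the Sullivan situation with $X=E$ and $Y=B$, and assume that $\beta=0$. Let $S_\infty\to S$ be a unital quasi-isomorphism of $C_\infty$-algebras over $\kk$. Suppose that $S_\infty$ is dualizable, that its unit is a cofibration of $\kk$-modules, and that $\bar S$ lies in degrees $\ge2$. Then the fiberwise rationalization of $\Simp_B(E)\to B$ is modeled by the commutative $\kk$-algebra
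\[ \Bigl(\Lambda_\kk\Bigl(sZ\oplus\bigoplus_{i\ge1}s^{-4i-1}\bar S\Bigr),\ d_1+d_2\Bigr). \]
Here $d_1$ comes from the differentials of $\kk$, $Z$, and $\bar S$. The $\kk$-linear derivation $d_2$ sends $sz$ to $\tr(z)$ for $z\in Z$, and vanishes on the other generators.
\end{theorem}

\begin{proof}
Let $U:=\HC^+_\kk(\kk)\subseteq\HC^+_\kk(S_\infty)$. It is free on cocycles of degrees $-2,-4,\dots$, so $\Psi(U)$ has homotopy only in negative degrees.

We claim that $\HC^+_\kk(S_\infty)/U\to Z$ becomes an equivalence after applying $\Psi$. This can be checked after base change along a vertex $\sigma\colon\kk\to\QQ$. For a unital $A_\infty$-algebra $A$ over $\QQ$, consider the map
\begin{equation}\label{eq:reduced}
\HC_\QQ(A)/\HC_\QQ(\QQ)\longrightarrow s^{-1}\bigoplus_{n\ge1}\bigl((s(A/\QQ))^{\otimes n}\bigr)_{C_n}.
\end{equation}
For associative algebras it is a quasi-isomorphism by \cite[Proposition~2.2.14]{Lod}, and the proof applies to graded algebras. It follows for dg algebras, because an exact sequence $\cdots\to K_1\to K_0\to0$ of cochain complexes has an acyclic total complex. Both sides of \eqref{eq:reduced} preserve unital quasi-isomorphisms, by the length filtration. So the statement for $S_\sigma$ implies the one for $A=(S_\infty)_\sigma$. Taking the kernels of the projections to $A/\QQ$ proves the claim.

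It follows that there is a cofiber sequence
\[ \Psi(S_\infty)\longrightarrow\Psi(\HC_\kk(S_\infty)/U)\longrightarrow\Psi(Z). \]
The outer terms are connective, so the middle term is connective too. It is also the fiber of $\Psi(\HC_\kk(S_\infty))\to\Psi(U)$. Hence it is the connective cover of $\HC^-_B(E)$. Both $\pr$ and $\tr$ vanish on $U$, and maps out of connective spectra lift uniquely to connective covers. By Lemma~\ref{lem:assembly} and Corollary~\ref{cor:euler}, the cofiber of $\QQ_B[E]\to\tau_{\ge0}\HC^-_B(E)$ is thus $\Psi(Z)$, and the image of the Euler characteristic in it is $\Psi(\tr)$.

The cofiber of $\QQ_B[E]\to\QQ_B$ is $\Psi(s^{-1}\bar S)$. So Lemma~\ref{lem:split} gives
\[ \Wh_B(E)_\QQ\simeq\Psi(N),\qquad N:=Z\oplus\bigoplus_{i\ge1}s^{-4i-2}\bar S. \]
By Theorem~\ref{thm:A} and the assumption $\beta=0$, the section $\bar\chi$ is modeled by $(\tr,0)\colon N\to\kk$.

Since $F$ is simply connected, both $\Sph[F]\otimes\A(*)$ and $\A(F)$ map to $\A(*)$ by $2$-connected maps. So $\Wh(F)$ is $1$-connected, and the fibers of $\Simp_B(E)\to B$ are equivalent to the connected space $\Omega^{\infty+1}\Wh(F)$. Replacing $\Wh_B(E)$ by $\Psi(N)$ therefore rationalizes these fibers.

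We conclude by the argument of \cite[§6.2]{II}. The module $N$ is cofibrant by the length filtration, and it lies in degrees $\ge3$. It has finite homotopical type, since $N\otimes_\kk\QQ$ is finite-dimensional in each degree. By \cite[Lemma~4.2.12]{I}, the cdga $\Lambda_\kk N$ models $\Omega^\infty_B\Psi(N)$, and the two sections are modeled by the maps $\Lambda_\kk N\to\kk$ that extend $(\tr,0)$ and $0$. The zero section has connected fibers, so the pullback is modeled by the homotopy pushout of these two maps \cite[Observation~4.2.3]{I}. To compute it, replace the second map by the cofibration $\Lambda_\kk N\to\Lambda_\kk\,\mathrm{cone}(\id_N)$. The strict pushout is $\Lambda_\kk(sN)$ with the stated differential.
\end{proof}

\subsection{Manifold bundles}

We use the following theorem of Dwyer--Weiss--Williams \cite[§8]{DWW}, in the form recalled in \cite[§6.3]{II}. For a bundle $E\to B$ of compact topological manifolds, the Euler characteristic $\Sph_B\to\A_B(E)$ factors through the assembly map $\Sph_B[E]\otimes\A(*)\to\A_B(E)$.

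The next result does not require $P$ to be an equivalence. This is why it needs no condition on the fundamental group of the fiber, and no finiteness condition on $B$; compare Remark~\ref{rem:general}.

\begin{theorem}\label{thm:vanishing}
Let $E\to B$ be a bundle of compact topological manifolds with a fiberwise model $S$. Let $S_\infty\to S$ be a quasi-isomorphism of $C_\infty$-algebras with $S_\infty$ cofibrant and dualizable over $\kk$. Then $\tr\colon\HC^+_\kk(S_\infty)\to\kk$ is zero in the derived category of $G$-equivariant $\kk$-modules.
\end{theorem}

\begin{proof}
The trace $\A(*)\to\HC^-(*)$ factors through the connective cover $\QQ$ of its target. By (T5), the natural transformation $\Sph[X]\otimes\A(*)\to\A(X)\to\HC^-(X)$ therefore factors through the assembly map $\QQ[X]\to\HC^-(X)$. By the theorem of Dwyer--Weiss--Williams, $\chi\colon\QQ_B\to\HC^-_B(E)$ then factors through $\QQ_B[E]$.

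Now compose with $P$. Corollary~\ref{cor:euler}, Lemma~\ref{lem:assembly}, and the naturality of $\pr$ in $C_\infty$-maps show that $\Psi(\tr)$ factors through $\Psi(\pr)\colon\Psi(S_\infty)\to\Psi(\HC_\kk(S_\infty))$. Hence its composite with the map to $\Psi(\HC^+_\kk(S_\infty))$ is null. The claim follows from \eqref{eq:faithful}.
\end{proof}

\end{document}
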